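\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\title{A short proof of the norm estimate for two-weighted summation
operators on trees for $1<p<q<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The two-sided estimate for the $l_p\to l_q$ norm of a summation
operator on a tree, with $1<p<q<\infty$ and no restrictions on the
tree or the weights, is derived from one application of H\"older's
inequality and one change of the order of summation.
\end{abstract}

\section{Introduction}

We begin by fixing the notation, which agrees with that of
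\cite{vas}.

Let $({\cal A}, \, \xi_0)$ be a rooted tree whose vertex set ${\bf
V}({\cal A})$ is at most countable. By $[\xi_0, \, \xi]$ we denote
the path from the root to $\xi$, with both ends included, and
$\eta\le \xi$ means that $\eta$ lies on this path. The vertices
$\zeta\ge \xi$ form the subtree ${\cal A}_\xi$; those at distance $j$
from $\xi$ form the set ${\bf V}_j^{\cal A}(\xi)$. For a subgraph
${\cal G}$, the norm in $l_p({\cal G})$ is taken with respect to the
counting measure on its vertices. As usual, $p'=p/(p-1)$ and $0\cdot
\infty=0$.

Weights $u$, $w:{\bf V}({\cal A})\rightarrow [0, \, \infty)$ generate
the summation operator
$$
S_{u,w,{\cal A}}f(\xi)=w(\xi)\sum_{\eta\le \xi}u(\eta)f(\eta).
$$
Let $\mathfrak{S}^{p,q}_{{\cal A},u,w}\in [0, \, \infty]$ be its norm
from $l_p({\cal A})$ to $l_q({\cal A})$. We also put
\begin{align}
\label{uw} U(\xi)=\sum_{\eta\le \xi}u^{p'}(\eta), \qquad
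W(\xi)=\sum_{\zeta\ge \xi}w^q(\zeta).
\end{align}

\begin{Trm}
\label{main} Let $1<p<q<\infty$. For any tree $({\cal A}, \, \xi_0)$
and any weights $u$, $w:{\bf V}({\cal A})\rightarrow [0, \, \infty)$
we have
$$
M\le \mathfrak{S}^{p,q}_{{\cal A},u,w}\le K M,
$$
where
\begin{align}
\label{mk} M=\sup_{\xi\in {\bf V}({\cal A})}\|u\|_{l_{p'}([\xi_0, \,
\xi])}\|w\|_{l_q({\cal A}_\xi)}, \qquad
K=2^{1/p}\left(\frac{q}{q-p}\right)^{1/p'}.
\end{align}
\end{Trm}

With unspecified constants depending on $p$ and $q$, this is the main
result of Vasil'eva \cite[Theorem 1]{vas}. Her proof partitions the
tree so as to reach the case of rapidly decreasing $W$. That case was
settled in \cite{vas_restr} by an induction based on the criterion of
Evans, Harris and Pick \cite{ehp}.

Another approach is due to Arcozzi, Rochberg and Sawyer
\cite[Theorem 3]{ars}, who characterized boundedness by a testing
condition; to our knowledge, the criterion $M<\infty$ for $p<q$ also
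goes back to their paper. Their good-$\lambda$ argument was later
replaced by shorter ones, written for $p=q$, which use a maximal
function and interpolation \cite{ars_simple} or a Bellman function
(see the survey \cite{aclm}). On this route one must both prove the
testing theorem and deduce the testing condition from $M<\infty$. The
proof in \S \ref{s_main} uses none of these results. It needs no
duality, no decomposition of the tree and no reduction to finite
trees.

The same method gives the second theorem of \cite{vas}, which was
proved there by means of rearrangements and discrete Hardy
inequalities. Denote by $\hat{\mathfrak{S}}^{p,q}_{{\cal A},u,w}$ the
norm of $S_{u,w,{\cal A}}$ as an operator into $l_q({\cal A})$ from
the space with the mixed norm
$$
\|f\|_{l_q(l_p({\cal A}))}=\Biggl(\sum_{j=0}^\infty \Biggl(\sum_{\xi
\in {\bf V}_j^{\cal A}(\xi_0)}|f(\xi)|^p\Biggr)^{q/p}\Biggr)^{1/q}.
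$$
The signs $\lesssim$ and $\asymp$ stand for one-sided and two-sided
estimates whose constants depend only on the parameters written below
the sign.

\begin{Trm}
\label{mixed} Let $1<p<q<\infty$, $C_*\ge 1$, $R>1$, and let $S:\Z_+
\rightarrow (0, \, \infty)$ satisfy $S(j+1)\ge RS(j)$ for all $j$.
Assume that for all $i\ge j\ge 0$ and $\xi\in {\bf V}_j^{\cal
A}(\xi_0)$
\begin{align}
\label{reg} u(\xi)=u_j, \quad w(\xi)=w_j, \quad
C_*^{-1}\frac{S(i)}{S(j)}\le {\rm card}\, {\bf V}_{i-j}^{\cal
A}(\xi)\le C_*\frac{S(i)}{S(j)}.
\end{align}
Then
$$
\hat{\mathfrak{S}}^{p,q}_{{\cal A},u,w}\underset{p,q,C_*,R}{\asymp}
\sup_{j\in \Z_+}u_j\Biggl(\sum_{i\ge j}w_i^q\frac{S(i)}{S(j)}
\Biggr)^{1/q}\underset{C_*}{\asymp}\sup_{\xi\in {\bf V}({\cal A})}
u(\xi)\|w\|_{l_q({\cal A}_\xi)}.
$$
\end{Trm}

\section{Proof of Theorem \ref{main}}
\label{s_main}

The lemma below is a discrete inequality of Carlson--Levin type
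\cite{carlson, levin, bpp}. We prove it by Hardy's device
\cite{hardy} of inserting a weight with a free parameter into
H\"older's inequality. What we add is the observation that, applied
on each path, this inequality gives Theorem \ref{main} at once.

\begin{Lem}
\label{path} Let $1<p<q<\infty$, let $u_j$, $f_j\ge 0$ for $0\le j\le
n$, and let $U_j=\sum_{i=0}^j u_i^{p'}$. If $\sum_{j=0}^n f_j^p\le
1$, then
$$
\Biggl(\sum_{j=0}^n u_jf_j\Biggr)^q\le K^q\sum_{j=0}^n
U_j^{q/p'}f_j^p.
$$
\end{Lem}

\renewcommand{\proofname}{\bf Proof}
\begin{proof}
Put $G=\sum_{j=0}^n U_j^{q/p'}f_j^p$. If $G=0$, then all products
$u_jf_j$ vanish. Otherwise, set $t=G^{p'/q}$ and $m_j=\max\{U_j, \,
t\}$. Then
\begin{align}
\label{first} \sum_{j=0}^n f_j^pm_j^{q/p'}\le G+t^{q/p'}=2G.
\end{align}
The intervals $(U_{j-1}, \, U_j]$, where $U_{-1}=0$, are disjoint and
have lengths $u_j^{p'}$. On the $j$th interval we have $\max\{s, \,
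t\}\le m_j$. Hence, since $q>p$,
\begin{align}
\label{second} \sum_{j=0}^n u_j^{p'}m_j^{-q/p}\le \int_0^\infty
\max\{s, \, t\}^{-q/p}\, ds=\frac{q}{q-p}\, t^{1-q/p}.
\end{align}
By H\"older's inequality,
$$
\sum_{j=0}^n u_jf_j\le \Biggl(\sum_{j=0}^n f_j^pm_j^{q/p'}
\Biggr)^{1/p}\Biggl(\sum_{j=0}^n u_j^{p'}m_j^{-q/p}\Biggr)^{1/p'}
\stackrel{(\ref{first}),(\ref{second})}{\le}
K\, G^{\frac 1p}\, G^{\frac 1q-\frac 1p}=K\, G^{\frac 1q},
$$
as required.
\end{proof}

\renewcommand{\proofname}{\bf Proof of Theorem \ref{main}}
\begin{proof}
By (\ref{uw}) and (\ref{mk}), $M=\sup_\xi U^{1/p'}(\xi)W^{1/q}(\xi)$.
Let $\|f\|_{l_p({\cal A})}\le 1$. We apply Lemma \ref{path} to the
values of $u$ and $|f|$ along each path $[\xi_0, \, \xi]$, and then
change the order of summation, all terms being non-negative:
\begin{align*}
\|S_{u,w,{\cal A}}f\|^q_{l_q({\cal A})}&\le K^q\sum_{\xi\in {\bf
V}({\cal A})}w^q(\xi)\sum_{\eta\le \xi}U^{q/p'}(\eta)|f(\eta)|^p\\
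&=K^q\sum_{\eta\in {\bf V}({\cal A})}U^{q/p'}(\eta)W(\eta)
|f(\eta)|^p\le K^qM^q.
\end{align*}
This is the upper estimate.

For the lower estimate we use the standard test function. Take $\xi$
with $U(\xi)>0$, and let $f=u^{p'-1}$ on $[\xi_0, \, \xi]$ and $f=0$
elsewhere. Then $\|f\|_{l_p({\cal A})}=U^{1/p}(\xi)$ and
$S_{u,w,{\cal A}}f(\zeta)=w(\zeta)U(\xi)$ for $\zeta\ge \xi$.
Therefore, $\mathfrak{S}^{p,q}_{{\cal A},u,w}\ge
U^{1/p'}(\xi)W^{1/q}(\xi)$.
\end{proof}

\begin{Rem}
H\"older's inequality with a power of $U$ as the weight is a
classical tool on the half-line. L\'opez-Garc\'{\i}a and Ojea
\cite[Theorem 2.3]{lo} used it on trees for $p=q$ and obtained a
sufficient condition stronger than $M<\infty$. The difference here is
that $U$ is cut off from below at a level $t$ depending on both $f$
and $\xi$. Choosing a parameter separately at each point is familiar
from Hedberg's proof \cite{hedberg} of the
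Hardy--Littlewood--Sobolev inequality. Our majorant, however, is
linear in $|f|^p$ and is summed exactly, so no maximal theorem is
needed.
\end{Rem}

\begin{Rem}
For fixed $p$ and $q\to p+0$, the order $(q-p)^{-1/p'}$ of $K$ cannot
be improved. Consider the binary tree of depth $N$. Let $w^q=2^{-N}$
on the leaves and $w=0$ elsewhere. On the $j$th level let $u=u_j$ be
such that $U=2^{jp'/q}$. Then $W=2^{-j}$ on this level, so $M=1$;
also, $u_j^{p'}\ge (1-2^{-p'/q})2^{jp'/q}$. If $f=2^{-j/p}a_j\ge 0$
on the $j$th level, then $\|f\|^p_{l_p({\cal A})}=\sum_j a_j^p$ and
$\|S_{u,w,{\cal A}}f\|_{l_q({\cal A})}=\sum_j u_j2^{-j/p}a_j$. The
optimal choice of $a_j$ gives
$$
\left(\mathfrak{S}^{p,q}_{{\cal A},u,w}\right)^{p'}\ge \sum_{j=0}^N
u_j^{p'}2^{-jp'/p}\ge (1-2^{-p'/q})\sum_{j=0}^N 2^{-jp'(1/p-1/q)}.
$$
For $p<q\le 2p$, the limit of the right-hand side as $N\to \infty$ is
of order $(q-p)^{-1}$.
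\end{Rem}

\section{Proof of Theorem \ref{mixed}}

We again bound the $q$th power of the sum along a path by an
expression that can be summed over the tree. The only additional tool
is the standard replacement of a sequence by a slowly varying
majorant (a frequency envelope in the terminology of Tao \cite{tao}).

\renewcommand{\proofname}{\bf Proof of Theorem \ref{mixed}}
\begin{proof}
Put $W_j=\sum_{i\ge j}w_i^qS(i)/S(j)$ and $B=\sup_j u_jW_j^{1/q}$.
From (\ref{reg}) and the growth of $S$ we get
\begin{align}
\label{wj} W_{j+1}\le R^{-1}W_j, \qquad C_*^{-1}W_j\le W(\xi)\le
C_*W_j, \quad \xi\in {\bf V}_j^{\cal A}(\xi_0).
\end{align}
Thus the two suprema in the theorem are comparable. Testing the
operator on the indicator of a vertex $\xi$ gives
$\hat{\mathfrak{S}}^{p,q}_{{\cal A},u,w}\ge u(\xi)W^{1/q}(\xi)$.

It remains to prove the upper estimate for $0<B<\infty$. In this case
some $W_j$ is finite, and hence all of them are. The set $J=\{j:\;
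W_j>0\}$ is an initial segment of $\Z_+$, possibly all of it, and
$w_j=0$ for $j\notin J$.

Let $f\ge 0$, $\|f\|_{l_q(l_p({\cal A}))}=1$, and let $a_j$ be the
$l_p$-norm of $f$ on ${\bf V}_j^{\cal A}(\xi_0)$. Set
$\rho=R^{1/(2q)}$ and $b_j=\sup_{k\ge 0}\rho^{-|j-k|}a_k>0$. Then
\begin{align}
\label{bj} a_j\le b_j\le \rho\, b_{j+1}, \qquad \sum_{j=0}^\infty
b_j^q\le \sum_{k=0}^\infty a_k^q\sum_{l\in \Z}R^{-|l|/2}
\underset{R}{\lesssim}1.
\end{align}
By (\ref{wj}) and (\ref{bj}), the numbers $t_j=b_jW_j^{-1/q}$, $j\in
J$, satisfy $t_{j+1}\ge \rho\, t_j$ whenever $j+1\in J$.

Consider a path $\xi_0<\xi_1<\dots<\xi_n=\xi$ with $n\in J$. Put
$$
g_j=\frac{f(\xi_j)}{b_j}, \qquad G=G(\xi)=\sum_{j=0}^n t_j^qg_j^p
=\sum_{j=0}^n \frac{b_j^{q-p}f^p(\xi_j)}{W_j}.
$$
Then $u_jf(\xi_j)\le Bt_jg_j$ and $g_j\le \min\{1, \,
G^{1/p}t_j^{-q/p}\}$. If $G>0$, comparison with two geometric
progressions yields
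\begin{align}
\label{point} \sum_{j=0}^n t_jg_j\le \sum_{t_j\le G^{1/q}}t_j+G^{1/p}
\sum_{t_j>G^{1/q}}t_j^{1-q/p}\underset{p,q,R}{\lesssim}G^{1/q};
\end{align}
if $G=0$, the left-hand side vanishes. Changing the order of
summation, we obtain
\begin{align*}
\|S_{u,w,{\cal A}}f\|^q_{l_q({\cal A})}
&\stackrel{(\ref{point})}{\underset{p,q,R}{\lesssim}}
B^q\sum_{\xi:\, w(\xi)>0}w^q(\xi)G(\xi)=B^q\sum_{j\in J}b_j^{q-p}
\sum_{\eta\in {\bf V}_j^{\cal A}(\xi_0)}\frac{W(\eta)}{W_j}f^p(\eta)\\
&\stackrel{(\ref{wj})}{\le}C_*B^q\sum_{j\in J}b_j^{q-p}a_j^p
\stackrel{(\ref{bj})}{\underset{C_*,R}{\lesssim}}B^q.
\end{align*}
The theorem follows.
\end{proof}

\end{document}
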